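\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ff}{\mathfrak{f}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

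\begin{document}
\title[Frobenius groups over global function fields]{Malle's conjecture for Frobenius groups of even order and their wreath products in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field of odd characteristic $p$ with sufficiently large constant field. We prove Malle's conjecture over $K$, as an asymptotic formula with a power saving, for every transitive subgroup of $\AGL_1(p)$ of even order, both on $p$ points and in the regular representation. This includes the dihedral group $D_p$ and $\AGL_1(p)$ itself. More generally, we treat all transitive groups between $D_p^k$ and $\AGL_1(p)\wr S_k$, such as $D_p\wr H$ for an arbitrary transitive group $H$. No restriction is placed on the wild ramification.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ with constant field $\F_q$, and let $G\le S_n$ be transitive. For a separable extension $M/K$ of degree $n$, the notation $\Gal(M/K)=G$ means that the Galois group of the normal closure, acting on the $n$ embeddings of $M$, is conjugate to $G$. Let $\disc(M/K)$ be the degree of the discriminant divisor. Counting up to $K$-isomorphism, we put
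\[
Z(K,G;x):=\#\{M/K : \Gal(M/K)=G,\ \disc(M/K)\le x\}\qquad(x\in\mathbb Z).
\]
The analogue of Malle's conjecture \cite{Mal1,Mal2} predicts that $Z(K,G;x)$ is asymptotic to a periodic function times $x^{b-1}q^{x/\operatorname{ind}(G)}$. Here $\operatorname{ind}(G)$ is the minimum of $n-\#\{\text{orbits of }\sigma\}$ over $1\ne\sigma\in G$, and $b$ is a positive integer.

If $p$ divides $|G|$, there are two new difficulties. The first is local: each completion of $K$ has infinitely many relevant extensions. For the Frobenius groups $C_p\rtimes C_d\le\AGL_1(p)$ these were counted by Kl\"uners and M\"uller \cite{KM}. The second is global. The $C_p\rtimes C_d$-extensions of $K$ are governed by the $p$-torsion in the class groups of the $C_d$-extensions of $K$. Its average cannot be obtained by the usual comparison with characteristic zero, because the covers in question may have bad reduction.

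We solve the global problem for even $d$ and large $q$. Our estimates are uniform in the base field, so that we can also place these extensions on top of an arbitrary extension of degree $k$. Let $D_p\le \AGL_1(p)$ be the dihedral group of order $2p$.

\begin{thm}\label{main}
Let $p$ be an odd prime and $k\ge1$. There are $q_0$ and $\delta>0$, depending only on $p$ and $k$, such that the following holds for every global function field $K$ of characteristic $p$ whose constant field has $q\ge q_0$ elements.
\begin{enumerate}
\item Let $G\le S_{pk}$ be transitive with $D_p^k\le G\le\AGL_1(p)\wr S_k$. There is a $(p-1)k$-periodic function $\beta$ such that for $x\to\infty$
\[
Z(K,G;x)=\beta(x)\,q^{\frac{2}{p-1}x}+O\bigl(q^{(\frac2{p-1}-\delta)x}\bigr).
\]
If $K$ has at least one $G$-extension, then all values of $\beta$ are positive.
\item Let $d$ be an even divisor of $p-1$, and let $G=C_p\rtimes C_d\le\AGL_1(p)$ act regularly on $pd$ points. There is a positive $pd$-periodic function $\tilde\beta$ such that for $x\to\infty$
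\[
Z(K,G;x)=\tilde\beta(x)\,q^{\frac{2}{pd}x}+O\bigl(q^{(\frac2{pd}-\delta)x}\bigr).
\]
\end{enumerate}
\end{thm}

In both parts the exponent is $1/\operatorname{ind}(G)$ and $b=1$, as in Malle's prediction. In (2) the exponent is twice the local one found in \cite{KM}. For $k=1$, part (1) covers all solvable transitive groups of degree $p$ and even order, and $\beta$ is positive. For general $k$ it covers $D_p\wr H$ and $\AGL_1(p)\wr H$ for every transitive $H\le S_k$. The group $H$ need not be solvable, and its order may be divisible by $p$. For $D_p\wr H$ the function $\beta$ is positive as soon as $K$ has an $H$-extension.

The function $\beta$ is the convergent series \eqref{beta}. For the dihedral group it is an Euler product.

\begin{cor}\label{dihedral}
Let $K$ be as in Theorem~\ref{main} with $k=1$, of genus $g$ and class number $h_K$. Put $e=(p-1)/2$ and $q_v=q^{\deg v}$. The discriminant degree of a $D_p$-extension $M/K$ of degree $p$ is a multiple of $p-1$, and the number of those with $\disc(M/K)=(p-1)y$ is
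\[
\frac{2h_Kq^{1-g}}{(p-1)(q-1)}\prod_v(1-q_v^{-2})\Bigl(1+q_v^{-2}\,\frac{1-q_v^{-e}}{1-q_v^{-e-1}}\Bigr)\cdot q^{2y}+O\bigl(q^{(2-\delta)y}\bigr).
\]
\end{cor}

For $p=3$ the product is $\zeta_K(3)^{-1}$, which is the known constant for cubic extensions. We do not obtain an asymptotic formula for small $q$ or for odd $d$; see Remark~\ref{limits}.

\subsection{History}
When $p\nmid|G|$, the conjecture over $\F_q(t)$ has been approached through the topology of Hurwitz spaces, beginning with \cite{EV,EVW}. For large $q$ it was proved by Landesman and Levy \cite{LL} and by Santens; see the account in \cite{KM}.

When $p\mid|G|$, most global results concern $p$-groups. Abelian groups were studied by Lagemann \cite{La}, Potthast \cite{Po} and Gundlach \cite{Gu}. Gundlach and Seguin \cite{GS1,GS2} counted extensions by the last ramification jump for certain groups of nilpotency class two. The groups $S_3$, $S_4$ and $S_5$ are accessible through prehomogeneous vector spaces \cite{BSW}. A general conjecture in the wild case is due to Darda and Yasuda \cite{DY}.

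For $C_p\rtimes C_d$, the local counts are due to Kl\"uners and M\"uller \cite{KM}, Tavernier and Yasuda \cite{TY}, and Seguin \cite{Se}. Seguin announces a sequel on rational function fields, which we have not seen. We know of no global discriminant asymptotics in the literature for a non-abelian group $C_p\rtimes C_d$ with $p\ge5$. The average size $2$ of the $p$-torsion, which appears in Theorem~\ref{fixed} for the empty frame, is the value predicted by the heuristics of Cais, Ellenberg and Zureick-Brown \cite{CEZB}.

Several of our tools come from earlier work. The twisted Artin--Schreier parametrization is that of \cite{Se}. Bounding a singular locus and then applying Katz's estimates follows Sawin \cite{Sa}. The use of ampleness in Proposition~\ref{sing} is modelled on the treatment of tangencies of complete intersections in \cite{FL}. Wreath products were counted by summing over the intermediate field in \cite{Kl,ALOWW}.

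\subsection{Structure of the paper}
Section~2 recalls the parametrization by equations $az^p-z=c$ and the point counts that we need. In Section~3 we compute discriminants and Galois groups. We separate the places whose inertia group is generated by a reflection from the remaining ramification data, which we call the frame.

Section~4 is the main part. For a fixed frame, the extensions correspond to pairs $(f,\alpha)$ of a function and a coherent cohomology class with $a_0f^{(p-1)/2}\alpha^p=\alpha$. We fix $\alpha$ and regard this as a system of equations for $f$. The singular points of its leading forms are controlled by a product of two differentials. When that product vanishes, $f$ has many multiple zeros, and this happens on a small set.

In Section~5 we sum over the frames and the intermediate fields.

\section{Preliminaries}

Throughout, $p$ is an odd prime and $e:=(p-1)/2$. In Sections 2--4, $L$ is a global function field of characteristic $p$ with constant field $\F_q$, genus $g$, class number $h_L$ and zeta function $\zeta_L$. In these sections $q$ is arbitrary. The letter $C$ denotes constants that depend only on $p$ and may change from line to line, and implied constants also depend only on $p$.

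\subsection{Divisors and adeles}
For a place $v$ we write $L_v$, $\OO_v$, $\pi_v$ and $q_v$ for the completion, its valuation ring, a uniformizer and the size of the residue field. Let $\A$ be the adele ring. For a divisor $F=\sum F_vv$, let $\A(F)$ be the group of adeles $z$ with $v(z_v)\ge-F_v$ for all $v$, and put
\[
H^0(F):=L\cap\A(F),\qquad H^1(F):=\A/(L+\A(F)).
\]
There are divisors of every degree. The Riemann hypothesis for curves gives
\begin{equation}\label{weil}
h_L\le4^gq^g,\qquad\#\{F\ge0:\deg F=n\}\le2\cdot4^gq^n.
\end{equation}
For $l$ prime to $p$, at most $l^{2g+1}$ classes in $L^\times/L^{\times l}$ have a given divisor modulo $l$.

\subsection{Twisted Artin--Schreier theory}
For $a\in L^\times$ put $\wp_a(z):=az^p-z$. Its kernel on $L^{\rm sep}$ is a line over $\F_p$, on which the absolute Galois group $\Gamma_L$ acts through a character $\chi_a$. By Kummer theory, $a\mapsto\chi_a$ identifies $L^\times/L^{\times(p-1)}$ with $\Hom(\Gamma_L,\F_p^\times)$. The character $\chi_a \bmod\{\pm1\}$ corresponds to the class of $a$ in $L^\times/L^{\times e}$. Since
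\[
\wp_{ay^{p-1}}(z/y)=\wp_a(z)/y,
\]
nothing below depends on the choice of $a$ within its class modulo $(p-1)$-st powers.

By a \emph{solvable extension} we mean a separable extension of degree $p$ with solvable Galois group. By a theorem of Galois, this group lies in $\AGL_1(p)$.

\begin{lem}[cf.~\cite{Se}]\label{param}
If $c\in L\setminus\wp_a(L)$, then $L[z]/(\wp_a(z)-c)$ is a solvable extension of $L$ with group $\F_p\rtimes\chi_a(\Gamma_L)$. Every solvable extension arises, up to isomorphism, from exactly one class $a\in L^\times/L^{\times(p-1)}$ and exactly $p-1$ classes $c\in L/\wp_a(L)$.
\end{lem}
\begin{proof}
The group $\AGL_1(p)$ is the normalizer of $C_p$ in $S_p$. Hence solvable extensions correspond to $\AGL_1(p)$-conjugacy classes of homomorphisms $\Gamma_L\to\AGL_1(p)$ with transitive image. A conjugacy class of homomorphisms is given by a character $\chi_a$ and an $\F_p^\times$-orbit in $H^1(\Gamma_L,\ker\wp_a)=L/\wp_a(L)$. A subgroup of $\AGL_1(p)$ is transitive or has a fixed point, and the second case corresponds to the zero class.
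\end{proof}

\subsection{Points on complete intersections}
We use two results on $\ell$-adic cohomology over $\overline{\F}_q$. We put $\dim\emptyset=-1$.
\begin{itemize}
\item If $V$ is defined in affine $r$-space by $\gamma$ equations of degree at most $e$, then the sum of its compactly supported Betti numbers is at most $3(e+2)^{r+\gamma}$ \cite[Theorem~12]{Ka}.
\item If $V$ is a projective complete intersection of dimension $m$ whose singular locus has dimension at most $\sigma\le m-2$, then $H^i(V)\cong H^i(\PP^m)$ as Galois modules for $i\ge m+\sigma+2$. See Katz's appendix to \cite{Ho}, or \cite[\S3]{GL}.
\end{itemize}

\begin{lem}\label{HK}
Let $\Phi$ be a system of $\gamma\le r$ forms of degree $e$ in $r$ variables over $\F_q$. Let $\Sigma\subseteq\PP^{r-1}$ be the locus where $\Phi$ vanishes and its Jacobian matrix has rank less than $\gamma$, and put $\sigma=\dim\Sigma$. Then for all $y\in\F_q^\gamma$
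\[
\bigl|\#\{f\in\F_q^r:\Phi(f)=y\}-q^{r-\gamma}\bigr|\le C^r\bigl(q^{(r-\gamma+\sigma+2)/2}+q^{\sigma+2}\bigr).
\]
\end{lem}
\begin{proof}
Put $m=r-\gamma$. Let $V\subseteq\PP^r$ be defined by $\Phi(f)=x_0^ey$, and let $V_\infty=V\cap\{x_0=0\}$. We have to count the points of $V\setminus V_\infty$. Each of these three varieties has total Betti number at most $C^r$, by decomposition into affine pieces. We apply the trace formula and Deligne's bounds \cite{De}.

We have $\dim V_\infty\le\max(m-1,\sigma)$. So if $\sigma\ge m-2$, then $\dim V\le\sigma+2$ and the claim follows. If $\sigma\le m-3$, then $V_\infty$ and $V$ are complete intersections of dimensions $m-1$ and $m$. The singular locus of $V$ meets the hyperplane $x_0=0$ inside $\Sigma$, so its dimension is at most $\sigma+1$. Hence the point counts of $V$ and $V_\infty$ differ from those of $\PP^m$ and $\PP^{m-1}$ by at most $C^rq^{(m+\sigma+2)/2}$.
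\end{proof}

\section{Galois Groups and Discriminants}

\subsection{Local types}
Let $a\in L^\times$ and write
\begin{equation}\label{diva}
\dv(a)=\sum_vj_vv+(p-1)E,\qquad0\le j_v\le p-2.
\end{equation}
For $c\in L$ let $i_v=i_v(c)$ be the least $i\ge0$ with $c\in\wp_a(L_v)+\pi_v^{-E_v-i}\OO_v$. We call $(j_v,i_v)$ the \emph{type} of $v$ in $M=L[z]/(\wp_a(z)-c)$. Put
\[
w(j,i):=\begin{cases}p-1-\gcd(j,p-1),&i=0,\\(p-1)(i+1)-j,&i>0.\end{cases}
\]

\begin{lem}\label{local}
\begin{enumerate}
\item[(a)] For $i\ge0$ and $z\in L_v$, we have $v(\wp_a(z))\ge-E_v-i$ if and only if $v(z)\ge-E_v-\lfloor(i+j_v)/p\rfloor$.
\item[(b)] If $i_v>0$, then $p\nmid i_v+j_v$.
\item[(c)] The discriminant exponent of $M/L$ at $v$ is $w(j_v,i_v)$. At a place of type $(e,0)$ the inertia group is generated by a reflection.
\end{enumerate}
\end{lem}
\begin{proof}
After rescaling $a$ and $z$ we may assume $E_v=0$. Write $j=j_v$. If $z$ is integral, so is $\wp_a(z)$. If $z$ has a pole of order $l\ge1$, then $pl-j>l$, so $\wp_a(z)$ has a pole of order exactly $pl-j$. This gives (a). It also gives (b), since the residue field is perfect and so a leading term of order $pl-j$ can be removed from $c$.

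For (c) suppose first that $i_v=0$ and $c\in\OO_v$. If $j=0$, then $v$ is unramified. If $j>0$, then $c\in\wp_a(\OO_v)$ by Hensel's lemma, and $M\otimes L_v\cong L_v\times L_v[z]/(az^{p-1}-1)$. The inertia group is tame and acts on $\F_p$ as the subgroup of $\F_p^\times$ of index $\gcd(j,p-1)$. This proves both claims in this case.

Now let $v(c)=-i$ with $i=i_v>0$. The roots of $\wp_a(z)=c$ have valuation $-(i+j)/p$, so $v$ is totally ramified, with a uniformizer $z^l\pi_v^{l'}$ where $p\nmid l$. Two distinct roots satisfy $v(z'-z)=-j/(p-1)$, hence
\[
v\bigl((z'/z)^l-1\bigr)=v(z'/z-1)=\frac{(p-1)i-j}{p(p-1)}>0.
\]
Summing over the $p(p-1)$ ordered pairs of conjugates of the uniformizer gives the exponent $(p-1)+(p-1)i-j$.
\end{proof}

We call a type \emph{special} if it is neither $(0,0)$ nor $(e,0)$. We have $w(e,0)=e$. A special type has $w\ge\frac43e$ if $i=0$, and $w\ge2ei+1$ if $i>0$. Therefore
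\begin{equation}\label{gap}
e\Bigl(1+\frac1{2p}\Bigr)(1+i)\le w(j,i)\le(p-1)(1+i)\qquad\text{for special }(j,i).
\end{equation}

\begin{dfn}
A \emph{frame} $\ff$ over $L$ consists of a finite set $S$ of places, a special type $(j_v,i_v)$ for each $v\in S$, and a class $\psi\in L^\times/L^{\times e}$ whose divisor is congruent modulo $e$ to $J:=\sum_{v\in S}j_vv$. We put
\[
I:=\sum_{v\in S}i_vv,\qquad t:=\sum_{v\in S}(1+i_v)\deg v,\qquad w(\ff):=\sum_{v\in S}w(j_v,i_v)\deg v.
\]
The frame of a solvable extension $M/L$ consists of its places of special type, their types, and the class of $a$. Its \emph{reflection divisor} $R$ is the sum of its places of type $(e,0)$. Let $Z(\ff,n)$ be the number of solvable extensions with frame $\ff$ and $\deg R=n$.
\end{dfn}

By Lemma~\ref{local}, the extensions counted by $Z(\ff,n)$ satisfy
\begin{equation}\label{discML}
\disc(M/L)=w(\ff)+en.
\end{equation}

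\subsection{Selmer groups}
For a divisor $P\ge0$ put
\[
\Sel_P(a):=\{c\in L/\wp_a(L):i_v(c)\le P_v\text{ for all }v\},\qquad P':=\sum_v\Bigl\lfloor\frac{P_v+j_v}p\Bigr\rfloor v.
\]
Then $0\le P'\le P$, and Lemma~\ref{local}(a) says that
\begin{equation}\label{preimage}
\wp_a^{-1}\bigl(\A(E+P)\bigr)=\A(E+P').
\end{equation}

\begin{lem}\label{selmer}
There is an exact sequence
\[
H^0(E+P)\longrightarrow\Sel_P(a)\longrightarrow H^1(E+P')\xrightarrow{\ \wp_a\ }H^1(E+P).
\]
\end{lem}
\begin{proof}
The class of $c\in L$ lies in $\Sel_P(a)$ if and only if $c\in\wp_a(\alpha)+\A(E+P)$ for some $\alpha\in\A$. By \eqref{preimage}, $\alpha$ is unique modulo $\A(E+P')$. Thus $c\mapsto\alpha$ is a well-defined map onto the kernel of the last arrow. Finally, $\alpha\in L+\A(E+P')$ if and only if $c\in\wp_a(L)+H^0(E+P)$.
\end{proof}

Recall that a $p$-linear endomorphism of a vector space of dimension $\gamma$ has at most $p^\gamma$ fixed points.

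\begin{cor}\label{trivial}
At most $C^{g+t+n+1}q^{\deg I+1}$ solvable extensions have a given frame $\ff$ and a given reflection divisor of degree $n$.
\end{cor}
\begin{proof}
There are at most $(p-1)^{2g+1}$ choices for $a$. By \eqref{diva} we have $-t-n\le\deg E\le0$, so $\dim H^0(E)\le1$ and $\dim H^1(E)\le g+t+n$. Lemma~\ref{selmer} gives $|\Sel_0(a)|\le qp^{g+t+n}$. The group $\Sel_I(a)/\Sel_0(a)$ embeds into a quotient of $\A(E+I)/\A(E)$, which has order $q^{\deg I}$.
\end{proof}

\subsection{Towers}
Suppose that $L$ is a separable extension of degree $k$ of a field $K$, and let $M/L$ be a solvable extension with frame $\ff$. The $pk$ embeddings of $M$ over $K$ form $k$ blocks, each of which is an affine line over $\F_p$. Thus $\Gal(M/K)\le\AGL_1(p)\wr S_k$. Its image in $(\F_p^\times/\{\pm1\})\wr S_k$ is the image of the homomorphism induced from the character of $\Gamma_L$ attached to $\psi$. Let $G(\ff)\le\AGL_1(p)\wr S_k$ be the preimage of this image. Up to conjugacy it depends only on $L/K$ and $\psi$, and $\Gal(M/K)=G(\ff)$ if and only if $\Gal(M/K)$ contains $D_p^k$.

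\begin{lem}\label{tower}
\begin{enumerate}
\item[(a)] Suppose that some place of $K$ is unramified in $L$, lies below no place of $S$, and has multiplicity one in the norm of $R$. Then $\Gal(M/K)=G(\ff)$.
\item[(b)] Let $G$ be as in Theorem~\ref{main}(1). Every $G$-extension $M/K$ has a unique subfield $L$ of degree $k$ over $K$. The extension $M/L$ is solvable, its frame satisfies $G(\ff)=G$, and $\Aut(M/K)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The inertia group of this place acts by a reflection on one block and trivially on the others. The stabilizer of that block induces on it a group containing $C_p$, and the blocks are permuted transitively. Hence the conjugates of the reflection generate $D_p^k$.

(b) The group $G$ contains a $p$-cycle on each of its $k$ standard blocks. A $p$-cycle cannot move a block of size $p$, so no other system of such blocks is invariant. Since $D_p$ is the only subgroup of order $2p$ in $\AGL_1(p)$, the subgroup $D_p^k$ of $G$ is the one considered above. A permutation centralizing $G$ preserves each block and centralizes $D_p$ on it, so it is trivial.
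\end{proof}

\section{Counting with a Fixed Frame}

Put $m_v(j,0):=1$, and for $i>0$
\[
m_v(j,i):=q_v^{\,i-\lfloor\frac{i+j}p\rfloor}-q_v^{\,i-1-\lfloor\frac{i-1+j}p\rfloor}=\begin{cases}(1-q_v^{-1})\,q_v^{\,i-\lfloor\frac{i+j}p\rfloor},&p\nmid i+j,\\0,&p\mid i+j.\end{cases}
\]
For a frame $\ff$ we define
\begin{equation}\label{kappa}
\kappa(\ff):=\frac{2h_Lq^{1-g}}{(p-1)(q-1)\zeta_L(2)}\prod_{v\in S}\frac{m_v(j_v,i_v)}{1+q_v^{-1}}\le C^{g+1}q^{\deg I}.
\end{equation}
Note that $e$ divides $\deg J$.

\begin{thm}\label{fixed}
We have $Z(\ff,n)=0$ unless $n\equiv\deg J/e\bmod2$. There is $\varepsilon_0\in(0,\frac12)$, depending only on $p$, such that for all $n$ of this parity with $g+t+1\le\varepsilon_0n$
\[
\bigl|Z(\ff,n)-\kappa(\ff)q^n\bigr|\le C^nq^{(1-\varepsilon_0)n}.
\]
\end{thm}

The proof occupies this section. Until Subsection~\ref{sieve} we fix an element $a_0\in L^\times$ and divisors $N$ and $F'\le F$ such that
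\begin{equation}\label{T}
T:=\dv(a_0)-pF'+F-eN\ge0.
\end{equation}
We also fix integers $n$ and $s$ with $1\le s\le n/100$ such that
\begin{equation}\label{small}
g,\quad\deg T,\quad|\deg N-n|,\quad|\deg F+n/2|,\quad|\deg F'+n/2|\quad\text{are at most }s.
\end{equation}
In particular $\deg F<0$ and $\deg N>2g-2$. By \eqref{T}, every $\alpha\in H^1(F')$ defines a homogeneous polynomial map of degree $e$,
\[
\Phi_\alpha\colon H^0(N)\to H^1(F),\qquad f\mapsto a_0f^e\alpha^p.
\]
The source has dimension $r=n+O(s)$ and the target has dimension $\gamma=n/2+O(s)$, with $\gamma\le r$.

\subsection{Denominators}
An effective divisor $Q$ is a \emph{denominator} of $\alpha\in H^1(F')$ if $\alpha$ maps to zero in $H^1(F'+Q)$. This notion also makes sense over $\overline{\F}_q$. Let $\hgt(\alpha)$ be the least degree of a denominator defined over $\F_q$.

\begin{lem}\label{den}
\begin{enumerate}
\item[(a)] We have $\hgt(\alpha)\le n/4+3s$. At most $2\cdot4^gq^{2h}$ classes $\alpha$ have $\hgt(\alpha)=h$.
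\item[(b)] Let $h=\hgt(\alpha)$. If $\alpha$ has a denominator of degree $l$ over $\overline{\F}_q$, then $l\ge h-O(s)$, and these denominators form a family of dimension at most $2(l-h)+O(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
For any divisor $Q$ let $U(Q)$ be the kernel of the map $H^0(Q)\to H^1(F'+Q)$ given by multiplication with $\alpha$. The denominators linearly equivalent to $Q$ are the divisors $Q+\dv(y_0)$ with $0\ne y_0\in U(Q)$.

(a) If $\deg Q=\lceil n/4\rceil+2s$, then $\dim H^0(Q)>\dim H^1(F'+Q)$ by Riemann--Roch, so $U(Q)\ne0$. A given divisor of degree $h$ is a denominator of at most $q^h$ classes, and we apply \eqref{weil}.

(b) Let $Q_0$ be a denominator of degree $h$ over $\F_q$, and represent $\alpha$ by an element of $\A(F'+Q_0)$. By minimality, $v(\alpha_v)=-(F'+Q_0)_v$ for all $v$ in the support of $Q_0$. Now work over $\overline{\F}_q$ and let $\deg Q=l$. Consider the pairs $(y_0,y_1)$ of functions with $y_0\in H^0(Q)$ and $y_0\alpha-y_1\in\A(F'+Q)$. They form a space that maps onto $U(Q)$. Every such pair has $y_1\in H^0(F'+Q+Q_0)$, and if $y_1=0$, then $y_0\in H^0(Q-Q_0)$. Therefore
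\[
\dim U(Q)\le\dim H^0(Q-Q_0)+\dim H^0(F'+Q+Q_0).
\]
By (a), both divisors on the right have degree at most $l-h+7s$. The claim follows, since the class of $Q$ varies in a variety of dimension $g$.
\end{proof}

\subsection{The singular locus}
Let $\Sigma_\alpha\subseteq\PP^{r-1}$ be the locus attached to $\Phi_\alpha$ in Lemma~\ref{HK}.

\begin{pro}\label{sing}
We have $\dim\Sigma_\alpha\le n-\bigl(2+\frac1e\bigr)\hgt(\alpha)+O(s)$.
\end{pro}
\begin{proof}
Put $h=\hgt(\alpha)$ and fix an adele representing $\alpha$. We extend constants to $\overline{\F}_q$. The dual of $H^1(F)$ is the space of differentials $\omega$ with $\dv(\omega)\ge F$. Let $Y$ be the closed subset of the product of the two projective spaces consisting of the pairs $(f,\omega)$ such that $\Phi_\alpha(f)=0$ and $\omega$ annihilates the image of the derivative of $\Phi_\alpha$ at $f$. Then $Y$ projects onto $\Sigma_\alpha$.

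\emph{Step 1: two differentials.} The derivative at $f$ is $f_1\mapsto ea_0f^{e-1}f_1\alpha^p$, and $p\nmid e$. By Serre duality, $(f,\omega)\in Y$ means that
\begin{equation}\label{split}
a_0f^e\alpha^p=b+u,\qquad a_0f^{e-1}\alpha^p\omega=\xi+\zeta,
\end{equation}
where $b$ is a rational function, $u\in\A(F)$, $\xi$ is a rational differential, and $\zeta$ is an adelic differential with $\dv(\zeta)\ge N$. These decompositions are unique, because $\deg F<0$ and $\deg N>2g-2$. Hence $b$ is a linear function of $f^e$ and $\xi$ is a linear function of $f^{e-1}\omega$, on the linear subspaces where the decompositions exist. We extend these linear functions arbitrarily. Then
\[
\theta_1:=b\omega-f\xi,\qquad\theta_2:=\omega\Bigl(db-b\,\frac{da_0}{a_0}\Bigr)-e\,\xi\,df
\]
are polynomial functions of $(f,\omega)$ of bidegree $(e,1)$. Their values lie in finite-dimensional spaces of rational differentials and rational quadratic differentials.

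On $Y$ we have $\theta_1=f\zeta-u\omega$ by \eqref{split}. So $\theta_1$ is holomorphic, and it lies in a fixed space of dimension $g$.

Suppose that $(f,\omega)\in Y$ and $\theta_1=0$. Put $\nabla y:=a_0f^e\,d\bigl(y/(a_0f^e)\bigr)$. Then $\xi=b\omega/f$, and $\nabla(b+u)=a_0f^e\,d(\alpha^p)=0$. It follows that
\begin{equation}\label{product}
\theta_2=\omega\,\nabla b=-\omega\,\nabla u.
\end{equation}
At a place $v$ with uniformizer $\pi$ write
\[
u=\pi^{-F_v}u_0,\quad f=\pi^{-N_v}f_0,\quad\omega=\pi^{F_v}\omega_0,\quad\zeta=\pi^{N_v}\zeta_0,\quad a_0=\pi^{v(a_0)}a_1.
\]
Here $u_0,f_0,\omega_0,\zeta_0$ are regular and $a_1$ is a unit. By \eqref{T} we have $u/(a_0f^e)=u_0a_1^{-1}f_0^{-e}\pi^{-T_v-pF'_v}$, and $\theta_1=0$ gives $u_0\omega_0=f_0\zeta_0$. Therefore
\[
\omega\,\nabla u=\omega_0\,du_0-u_0\omega_0\frac{da_1}{a_1}-e\,\zeta_0\,df_0-T_v\,u_0\omega_0\frac{d\pi}{\pi}.
\]
Thus $\dv(\theta_2)\ge-T$. In particular $\theta_2$ acquires no poles from the zeros of $f$, and it lies in a fixed space of dimension $O(s)$.

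Consequently $Y_0:=\{\theta_1=\theta_2=0\}$ is cut out of $Y$ by $\nu=O(s)$ forms of bidegree $(e,1)$.

\emph{Step 2: reduction to $Y_0$.} Let $\Sigma_0\subseteq\Sigma_\alpha$ be the image of $Y_0$. Choose a linear subspace $\Pi\subseteq\PP^{r-1}$ of codimension $\dim\Sigma_0+1$ that misses $\Sigma_0$. Our $\nu$ forms are sections of an ample line bundle, and they have no common zero on the preimage of $\Pi$ in $Y$. This preimage is projective, so it has dimension less than $\nu$. Hence $\dim(\Sigma_\alpha\cap\Pi)<\nu$, and
\[
\dim\Sigma_\alpha\le\dim\Sigma_0+O(s).
\]
If $\Sigma_0$ is empty, we are done by Lemma~\ref{den}(a).

\emph{Step 3: the dimension of $\Sigma_0$.} Let $(f,\omega)\in Y_0$. Since $\omega\ne0$, equation \eqref{product} gives $\nabla b=0$. So $b=a_0f^ey^p$ for a rational function $y$, and $a_0f^e(\alpha-y)^p=u\in\A(F)$. Put $R_f:=\dv(f)+N\ge0$. By \eqref{T}, the divisor
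\[
Q:=\bigl\lfloor(T+eR_f)/p\bigr\rfloor
\]
is a denominator of $\alpha$. Let $l=\deg Q$. The inequality $eR_f\ge pQ-T$ forces $R_f$ to contain an effective divisor of degree at least $(pl-s)/e$ that depends only on $Q$. As $p/e=2+1/e$, the $f$ belonging to a given $Q$ lie in a projective space of dimension at most $n-(2+1/e)l+O(s)$. By Lemma~\ref{den}(b), the $f$ belonging to a given $l$ form a set of dimension at most
\[
2(l-h)+n-\Bigl(2+\frac1e\Bigr)l+O(s)=n-2h-\frac le+O(s),
\]
and $l\ge h-O(s)$.
\end{proof}

For $f\in H^0(N)$ let $\rho(f)$ be the number of $\alpha\in H^1(F')$ with
\[
\hgt(\alpha)>\frac n{4p}\qquad\text{and}\qquad a_0f^e\alpha^p=\alpha\ \text{ in }H^1(F).
\]

\begin{pro}\label{mean}
We have
\[
\Bigl|\sum_{f\in H^0(N)}\rho(f)-q^{\deg N+1-g+\deg(F-F')}\Bigr|\le C^nq^{\,n-\frac n{4pe}+Cs}.
\]
\end{pro}
\begin{proof}
For each $\alpha$ we count the $f$ by Lemma~\ref{HK}. Summing the main term $q^{r-\gamma}$ over all of $H^1(F')$ gives the stated main term, by Riemann--Roch. By Lemma~\ref{den}(a), the classes with $\hgt(\alpha)\le n/(4p)$ account for at most $C^nq^{n/2+n/(2p)+Cs}$ of it.

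Let $n/(4p)<h\le n/4+3s$. By Lemma~\ref{den}(a) and Proposition~\ref{sing}, the error terms for the classes with $\hgt(\alpha)=h$ add up to at most
\[
C^nq^{2h+Cs}\Bigl(q^{\frac{3n}4-(1+\frac1{2e})h}+q^{\,n-(2+\frac1e)h}\Bigr)\le C^nq^{Cs}\bigl(q^{\,n-\frac n{8e}}+q^{\,n-\frac n{4pe}}\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{fixed}}\label{sieve}
Fix $a_0\in L^\times$ representing $\psi$, and write $\dv(a_0)=J+eB$.

\emph{The characters.} The $e$-th roots of unity are squares in $\F_p$. Hence the classes modulo $(p-1)$-st powers above $\psi$ are the classes of $a=a_0f^e$, and they correspond bijectively to the classes $f\in L^\times/L^{\times2}$. Such an $a$ has the prescribed $j_v$ on $S$ if and only if
\[
\dv(f)+B=R+2E
\]
with $R\ge0$ reduced and disjoint from $S$. In that case $\dv(a)=J+eR+(p-1)E$. Taking degrees gives $\deg E=-(n+\deg J/e)/2$ for $n=\deg R$, which proves the parity condition.

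Let $E$ run through representatives of the $h_L$ divisor classes of this degree. Call $0\ne f\in H^0(B-2E)$ \emph{admissible} if $R(f):=\dv(f)+B-2E$ is reduced and disjoint from $S$. Each class $a$ under consideration comes from exactly one $E$ and from exactly $(q-1)/2$ admissible $f$.

We claim that for each $E$ and each divisor $0\le P\le I$
\begin{multline}\label{claim}
\sum_{f\text{ admissible}}\bigl(|\Sel_P(a_0f^e)|-1\bigr)\\
=\frac{q^{n+1-g+\deg(P-P')}}{\zeta_L(2)\prod_{v\in S}(1+q_v^{-1})}+O\bigl(C^nq^{(1-2\varepsilon_0)n+t+1}\bigr).
\end{multline}
The theorem follows from this. Indeed, inclusion--exclusion over at most $2^t$ divisors $P$ selects the nonzero classes $c$ with $i_v(c)=I_v$ for all $v$, and it replaces $q^{\deg(P-P')}$ by $\prod_{v\in S}m_v(j_v,i_v)$. We then sum over the $h_L\le4^gq^g$ divisors $E$ and divide by $(q-1)/2$ and, by Lemma~\ref{param}, by $p-1$.

\emph{The Selmer group.} Put $F=E+P$ and $F'=E+P'$. Both have degree within $t$ of $-n/2$. We take $\varepsilon_0<1/(4p)$. The definition of $\rho(f)$ does not involve $N$, and it applies to all $f\in H^0(B-2E)$.

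Let $f$ be admissible and $a=a_0f^e$. By Lemma~\ref{selmer}, $\Sel_P(a)$ is the kernel of $\wp_a\colon H^1(F')\to H^1(F)$. Suppose that a class in this kernel is represented by $\alpha\in\A(F'+Q)$ with $Q\ge0$ and $\deg Q\le n/(4p)$. Then $\wp_a(\alpha)\in c+\A(F)$ with $c\in H^0(F+pQ)$. As $\deg(F+pQ)<0$, we have $c=0$, and \eqref{preimage} shows that the class is zero. Therefore
\[
|\Sel_P(a_0f^e)|-1=\rho(f)\qquad\text{for admissible }f.
\]

The natural map $H^1(F')\to H^1(F)$ is surjective. Its kernel has at most $q^t$ elements, and each of them has the denominator $P-P'$. Hence $\rho(0)=0$. Restricting $\wp_{a_0f^e}$ to a complement of this kernel, we also see that $\rho(f)\le q^tp^{\dim H^1(F)}\le C^nq^t$ for every $f$.

\emph{The sieve.} Let $W_1$ run through the reduced effective divisors supported in $S$, and $W_2$ through those disjoint from $S$. Put $W=W_1+2W_2$. By M\"obius inversion, the left side of \eqref{claim} equals
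\begin{equation}\label{moebius}
\sum_{W_1,W_2}\mu(W_1)\mu(W_2)\sum_{f\in H^0(B-2E-W)}\rho(f).
\end{equation}
The inner sum has at most $q^{n+1-2\deg W_2}$ nonzero terms. By \eqref{weil}, the terms with $\deg W_2>2\varepsilon_0n$ are therefore absorbed by the error term in \eqref{claim}.

There are at most $C^nq^{2\varepsilon_0n}$ other terms. For each of them put $N=B-2E-W$. Then $T=J+P-pP'+eW\ge0$, and \eqref{small} holds with $s\le C\varepsilon_0n$. We choose $\varepsilon_0$ so small that $s\le n/100$ and that the errors from Proposition~\ref{mean} add up to at most $C^nq^{(1-2\varepsilon_0)n}$. Each inner sum is then replaced by $q^{n+1-g+\deg(P-P')-\deg W}$. Extending the sum of these main terms to all $W_2$ gives another error of the permitted size. Finally,
\[
\sum_{W_1,W_2}\mu(W_1)\mu(W_2)q^{-\deg W}=\prod_{v\in S}(1-q_v^{-1})\prod_{v\notin S}(1-q_v^{-2}),
\]
which proves \eqref{claim}.\qed

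\begin{rem}\label{limits}
The saving in Proposition~\ref{mean} comes from the inequality $p>2e$. For odd $d>1$, the inertia generators of minimal index have odd order, and $f^e$ must be replaced by powers $f^j$, some with $j>p/2$. A double zero of $f$ then already contributes to a denominator, and the singular locus is too large for Lemma~\ref{HK}. The assumption $q\ge q_0$ in Theorem~\ref{main} is needed to absorb factors such as $C^n$.
\end{rem}

\section{Counting over $pk$ Points and over $pd$ Points}

From now on $\F_q$ is the constant field of $K$. Constants $C$ depend only on $p$ and $k$. Implied constants may also depend on $K$.

\subsection{The intermediate fields}
We need a bound that allows arbitrary wild ramification in $L/K$.

\begin{lem}\label{fields}
The number of separable extensions $L/K$ of degree $k$ with $\disc(L/K)=m$ is $O(C^mq^m)$.
\end{lem}
\begin{proof}
Let $X_L\to X$ be the corresponding cover of curves, let $g_K$ be the genus of $X$, and let $\VV$ be the direct image of $\OO_{X_L}$. This is a vector bundle of rank $k$ and degree $-m/2$. Its line subbundles have degree at most $0$, since their pull-backs map nontrivially to $\OO_{X_L}$.

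Filter $\VV$ by successively choosing line subbundles $\LL_1,\dots,\LL_k$ of maximal degree in the quotients. Riemann--Roch, applied to the subquotients of rank two, gives $\deg\LL_{i+1}\le\deg\LL_i+2g_K$. Hence $|\deg\LL_i|\le m+O(1)$, and $\dim\Ext^1(\LL_j,\LL_i)=O(1)$ for $i<j$. So there are $O((m+1)^k)$ possibilities for $\VV$. Fix one.

The commutative associative multiplications on $\VV$ form a closed subscheme $\mathcal A$ of the affine space $\Hom(\VV\otimes\VV,\VV)$. It is defined by at most $Cm+O(1)$ equations of degree at most two. By B\'ezout's inequality \cite[Example~12.3.1]{Fu}, the degrees of its geometric irreducible components add up to $O(C^m)$.

Consider a point of $\mathcal A$ coming from a field $L$ as in the lemma. A tangent vector at this point defines a first order deformation of $X_L$ over $X$. Since the curves are smooth and the cover is separable, such deformations are classified by $\Ext^1(\Omega_{X_L/X},\OO_{X_L})$, which has dimension $m$. The tangent vectors giving the trivial deformation come from $\End(\VV)$. So every component through this point has dimension at most $m+\dim\End(\VV)$. An irreducible affine variety of degree $\Delta$ and dimension $l$ has at most $\Delta q^l$ points over $\F_q$ \cite{LR}. Hence there are $O(C^mq^{m+\dim\End(\VV)})$ points of this kind.

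Each $L$ accounts for an $\Aut(\VV)$-orbit of such points, with stabilizer $\Aut(L/K)$ of order at most $k$. The semisimple quotient of $\End(\VV)$ is a product of matrix algebras whose sizes add up to at most $k$, so $|\Aut(\VV)|\ge2^{-k}q^{\dim\End(\VV)}$. The lemma follows.
\end{proof}

Let $L$ run through representatives of the separable extensions of $K$ of degree $k$. From now on a frame $\ff$ includes the choice of $L$. Let $q_L=q^\phi$ be the size of the constant field of $L$, so that $\phi\mid k$. The previous sections apply with $q_L$ in place of $q$. Put
\[
\|\ff\|:=\disc(L/K)+\phi t,\qquad x_\ff:=p\disc(L/K)+\phi\,w(\ff).
\]
By \eqref{discML} and the tower formula, an extension counted by $Z(\ff,n)$ has $\disc(M/K)=x_\ff+e\phi n$. The Hurwitz formula and \eqref{gap} give
\begin{equation}\label{sizes}
g_L+t\le\|\ff\|+O(1),\qquad x_\ff\ge e\Bigl(1+\frac1{2p}\Bigr)\|\ff\|,
\end{equation}
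where $g_L$ is the genus of $L$.

\begin{lem}\label{frames}
For $l\ge0$ we have
\[
\sum_{\|\ff\|=l}q_L^{\deg I}=O(C^lq^l),\qquad\sum_{\|\ff\|=l}q_L^{\deg I}q^{-x_\ff/e}=O\bigl(C^lq^{-l/(2p)}\bigr).
\]
\end{lem}
\begin{proof}
Fix $L$ and $t$. By \eqref{weil} there are at most $2\cdot4^{g_L}q_L^{t_0}$ sets $S$ of total degree $t_0\le t$. For each of them there are at most $C^t$ choices of types and $C^{g_L+1}$ choices of $\psi$, and $\deg I=t-t_0$. These frames contribute at most $C^{g_L+t+1}q^{\phi t}$ to the first sum. Now use Lemma~\ref{fields} and \eqref{sizes}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
Let $Z^*(\ff,n)$ count the extensions in $Z(\ff,n)$ with $\Gal(M/K)=G(\ff)$, and put $Z^*(\ff,n)=0$ for $n<0$. Let $\mathcal N_\ff(x)$ be the set of all integers $n$ with $n\equiv\deg J/e\bmod2$ and $x_\ff+e\phi n\le x$. By Lemma~\ref{tower}(b), the group $\Aut(L/K)$ acts freely on the isomorphism classes of the extensions $M/L$ with $\Gal(M/K)=G$, and
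\[
Z(K,G;x)=\sum_{G(\ff)=G}\frac1{|\Aut(L/K)|}\sum_{n\in\mathcal N_\ff(x)}Z^*(\ff,n).
\]
We define
\begin{equation}\label{beta}
\beta(x):=q^{-x/e}\sum_{G(\ff)=G}\frac{\kappa(\ff)}{|\Aut(L/K)|}\sum_{n\in\mathcal N_\ff(x)}q_L^n.
\end{equation}
The inner sum is at most $2q^{(x-x_\ff)/e}$. So the series converges for large $q$, by \eqref{kappa} and Lemma~\ref{frames}. The contribution of $\ff$ has period $2e\phi$, which divides $(p-1)k$.

If a $G$-extension exists, its frame has $G(\ff)=G$, and $\kappa(\ff)>0$ by Lemma~\ref{local}(b). Then $\beta$ is everywhere positive. The same holds for $D_p\wr H$ if $\Gal(L/K)=H$ for some $L$, by taking $S=\emptyset$ and $\psi=1$. For $k=1$ a $G$-extension exists by Lemma~\ref{param}: choose $\chi_a$ of the required order, and $c$ with a simple pole at a place where $a$ is a unit.

It remains to bound the sum of $|Z^*(\ff,n)-\kappa(\ff)q_L^n|$ over all $\ff$ and all $n\in\mathcal N_\ff(x)$. We have $n\le x$, so Corollary~\ref{trivial}, \eqref{weil} and \eqref{kappa} give
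\begin{equation}\label{crude}
Z^*(\ff,n)+\kappa(\ff)q_L^n=O\bigl(C^{x+\|\ff\|}q_L^{\,n+\deg I}\bigr).
\end{equation}
Put $\varepsilon=\varepsilon_0/(4ek)$. We distinguish three ranges.

\emph{Range 1: $\|\ff\|>\varepsilon x$.} By \eqref{crude} and Lemma~\ref{frames}, for large $q$ the contribution is
\[
O\Bigl(C^xq^{x/e}\sum_{l>\varepsilon x}C^lq^{-l/(2p)}\Bigr)=O\bigl(C^xq^{x/e-\varepsilon x/(2p)}\bigr).
\]

\emph{Range 2: $\|\ff\|\le\varepsilon x$ and $e\phi n\le x/2$.} The same two estimates bound the contribution by $O(C^xq^{x/(2e)+\varepsilon x})$.

\emph{Range 3: $\|\ff\|\le\varepsilon x$ and $e\phi n>x/2$.} Here $\varepsilon_0n>2\varepsilon x$, so by \eqref{sizes} Theorem~\ref{fixed} applies once $x$ is large. There are $O(C^xq^{\varepsilon x})$ frames in this range. Thus the differences $|Z(\ff,n)-\kappa(\ff)q_L^n|$ add up to $O(C^xq^{(1-\varepsilon_0)x/e+\varepsilon x})$.

Now consider an extension counted by $Z(\ff,n)$ but not by $Z^*(\ff,n)$. The norm of its reflection divisor $R$ has degree $\phi n$. By Lemma~\ref{tower}(a), each place in the support of this norm ramifies in $L$, lies below $S$, or has multiplicity at least two. So the support has degree at most $\phi n/2+\|\ff\|$. Over each of its places there are at most $2^k$ choices for $R$. Hence there are $O(C^xq^{x/(2e)+\varepsilon x})$ possible divisors $R$. By Corollary~\ref{trivial} and Lemma~\ref{frames}, the differences $Z(\ff,n)-Z^*(\ff,n)$ add up to $O(C^xq^{x/(2e)+2\varepsilon x})$.

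Altogether
\[
Z(K,G;x)=\beta(x)q^{x/e}+O\bigl(C^xq^{(1/e-2\delta)x}\bigr),
\]
where $C$ and $\delta>0$ depend only on $p$ and $k$. We take $q_0$ so large that the series above converge and $C\le q_0^\delta$.\qed

\subsection{Proof of Theorem~\ref{main}(2)}
The subgroups of index $p$ in $G=C_p\rtimes C_d$ are conjugate. So taking normal closures is a bijection from the extensions of degree $p$ with group $G$ to the Galois extensions with group $G$. The regular character of $G$ is the regular character of $C_d$ plus $d$ times the nontrivial part of the permutation character on $p$ points. By the conductor--discriminant formula, a place of type $(j,i)$ therefore has exponent
\[
\tilde w(j,i)=d\Bigl(1-\frac{\gcd(j,p-1)}{p-1}\Bigr)+d\,w(j,i)
\]
in the discriminant of the normal closure. In particular $\tilde w(e,0)=pd/2$. A special type has $\tilde w\ge\frac23pd$ if $i=0$, and $\tilde w\ge d\bigl(p+\frac12+(p-1)(i-1)\bigr)$ if $i>0$. In both cases
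\[
\tilde w(j,i)\ge\frac{pd}2\Bigl(1+\frac1{2p}\Bigr)(1+i).
\]
The normal closure has discriminant degree $\tilde x_\ff+\frac{pd}2n$, where $\tilde x_\ff=\sum_{v\in S}\tilde w(j_v,i_v)\deg v$. The last inequality is the analogue of \eqref{gap}. So the proof of part (1) applies with $k=1$, with $x_\ff$ replaced by $\tilde x_\ff$ and the weight $e$ of $n$ replaced by $pd/2$.\qed

\subsection{Proof of Corollary~\ref{dihedral}}
For $k=1$ we have $G(\ff)=D_p$ if and only if $\psi=1$. Such a frame is any finite set of places with types $j_v\in\{0,e\}$ and $i_v\ge1$. Since $w(j,i)/e=2(i+1)-j/e$, the parity condition on $n$ says that $x_\ff+en$ is divisible by $p-1$. By \eqref{beta}, the main term for $\disc(M/K)=(p-1)y$ is $q^{2y}\sum_\ff\kappa(\ff)q^{-w(\ff)/e}$, and this sum is an Euler product. With $u=q_v^{-1}$, summing geometric series gives
\begin{align*}
\sum_{i\ge1}m_v(0,i)\,u^{2i+2}&=\frac{u^3(1-u^{2e})}{1-u^{2e+2}},\\
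\sum_{i\ge1}m_v(e,i)\,u^{2i+1}&=u^2(1-u^e)+\frac{u^{e+4}(1-u^{2e})}{1-u^{2e+2}}.
\end{align*}
The two expressions add up to $(1+u)\,u^2(1-u^e)/(1-u^{e+1})$. Inserting this in \eqref{kappa} yields the stated constant.\qed

\end{document}
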